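\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the Dittrich--K\v{r}\'\i\v{z} theorem\\
on curved Dirichlet--Neumann wires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small
Dittrich and K\v{r}\'\i\v{z} showed that the direction of bending governs the
bound states of a planar strip with one Dirichlet and one Neumann side. We give
a short proof of their results. The absence of bound states is reduced to the
case of a straight strip by one pointwise inequality. The two existence
statements follow from a single argument.
\end{quote}

\section{Introduction}

A bent and asymptotically straight Dirichlet strip binds a quantum particle
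whichever way it turns \cite{ES}, \cite{GJ}. Dittrich and K\v{r}\'\i\v{z}
\cite{DK} found that the direction matters once the Neumann condition is put on
one of the sides. A locally bent strip has a bound state if its Neumann side is,
in total, at least as long as its Dirichlet side. It has none if the Neumann
side is nowhere the locally longer one. The first statement was extended to
integrable curvatures in \cite{KK}. The second one is the hard part of
\cite{DK}, where it is proved by estimates of Robin eigenvalues and expansions
of Bessel functions. Freitas and Krej\v{c}i\v{r}\'\i k \cite{FK} obtained it by
differentiating the lowest transverse eigenvalue with respect to the curvature.
The simplest earlier proof known to us is the ground state factorization of
Bakharev and Exner \cite{BE}, which is written for three-dimensional tubes and
applies to strips as well.

We prove here all three propositions of \cite{DK} and both their corollaries.
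The main simplification is in the nonexistence part. We observe that a
decreasing Jacobian can be moved under the integral sign in
$f(u)=\int_0^u f'$, after which only the inequality for the straight strip is
needed. In the existence part we keep the usual trial functions, but treat the
negative and the zero bending angle at once. The proofs are compared with the
earlier ones in Remarks \ref{remex} and \ref{remneex}.

Let $\Gamma:\R\to\R^2$ be a $C^2$ curve parametrized by its arc length $s$, with
the normal $N=(-\dot\Gamma_2,\dot\Gamma_1)$ and the signed curvature
$\gamma=-\dot\Gamma\cdot\dot N$. The strip consists of the points
$\Gamma(s)+uN(s)$ with $(s,u)\in S=\R\times(0,d)$, and it is supposed not to
intersect itself. We assume that $\gamma$ is bounded and that
$\gamma\leq\gamma_+<1/d$ for a positive constant $\gamma_+$. The Jacobian
$$
w(s,u)=1-u\gamma(s)
$$
is then bounded, and $w\geq 1-d\gamma_+>0$. The further assumption of \cite{DK}
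that $\gamma$ has a bounded derivative will not be used. The side $u=0$ carries
the Dirichlet condition and the side $u=d$ the Neumann one, so the Neumann side
is locally shorter where $\gamma>0$.

The Hamiltonian $L$ is the self-adjoint operator in $L^2(S,w\D s\D u)$ given by
the closed form
$$
q_0(\Phi,\Psi)=\int_S\Bigl(\frac1w\,\overline{\partial_s\Phi}\,\partial_s\Psi
+w\,\overline{\partial_u\Phi}\,\partial_u\Psi\Bigr)\D s\D u
$$
on $Q=\{\Phi\in H^1(S)\mid\Phi(\cdot,0)=0\}$, where $\Phi(\cdot,0)$ is the
trace. Recall that if $\Phi\in Q$, then for almost every $s$ the function
$\Phi(s,\cdot)$ lies in $H^1(0,d)$, has the derivative
$\partial_u\Phi(s,\cdot)$ and vanishes at $0$. We put
\begin{equation}\label{q}
k=\frac{\pi}{2d},\qquad
q(\Phi,\Psi)=q_0(\Phi,\Psi)-k^2\int_S w\,\overline{\Phi}\,\Psi\D s\D u .
\end{equation}
By the variational principle, $\inf\sigma(L)\geq k^2$ holds if and only if
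$q(\Phi,\Phi)\geq0$ for all $\Phi\in Q$.

The number $k^2$ is the lowest transverse energy of the straight strip. This is
expressed by the classical inequality
\begin{equation}\label{P}
k^2\int_0^d|g|^2\D u\leq\int_0^d|g'|^2\D u
\qquad\text{for } g\in H^1(0,d),\ g(0)=0 .
\end{equation}
To verify it, let $k_j=(2j+1)k$, $j=0,1,\dots$. Integration by parts gives
$\int_0^d g'\cos(k_ju)\D u=k_j\int_0^d g\sin(k_ju)\D u$. Now (\ref{P}) follows
from $k_j\geq k$ and the Parseval identities for the orthonormal bases
$\sqrt{2/d}\,\cos(k_ju)$ and $\sqrt{2/d}\,\sin(k_ju)$.

\section{Existence of a bound state}

If $\max(\gamma,0)$ is integrable, the total bending angle $\int_\R\gamma\D s$
is well defined in $[-\infty,\infty)$.

\begin{prop}\label{Ex}
Suppose that $\gamma\not\equiv0$, that $\max(\gamma,0)$ is integrable and that
$\int_\R\gamma\D s\leq0$. Then $\inf\sigma(L)<\frac{\pi^2}{4d^2}$.
\end{prop}

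\begin{proof}
For real, compactly supported Lipschitz functions $\varphi,\eta$ on $\R$ let
$b(\varphi,\eta)=q\bigl(\varphi(s)\sin ku,\,\eta(s)\sin ku\bigr)$. Since
$k^2\int_0^d(1-u\gamma)\cos(2ku)\D u=\gamma/2$, we have
\begin{equation}\label{b}
b(\varphi,\eta)=\int_\R\Bigl(p\,\dot\varphi\dot\eta
+\frac\gamma2\,\varphi\eta\Bigr)\D s,\qquad
p(s)=\int_0^d\frac{\sin^2ku}{w(s,u)}\D u\leq\frac{d}{1-d\gamma_+}.
\end{equation}
Assume that the claim is false, so that the symmetric form $b$ is nonnegative.
Let $\varphi_n$ be equal to $1$ for $|s|\leq n$, to $2-|s|/n$ for
$n\leq|s|\leq2n$, and to $0$ elsewhere. These functions increase to $1$.
Monotone convergence, applied to the positive and negative parts of $\gamma$,
yields
$$
0\leq b(\varphi_n,\varphi_n)\leq\frac{2\sup p}{n}
+\frac12\int_\R\gamma\varphi_n^2\D s
\ \longrightarrow\ \frac12\int_\R\gamma\D s\leq0 .
$$
Hence $b(\varphi_n,\varphi_n)\to0$. Take any real $\eta\in C_0^\infty(\R)$. For
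large $n$ its support lies in $(-n,n)$, and the Cauchy--Schwarz inequality for
$b$ gives
$$
\Bigl(\frac12\int_\R\gamma\eta\D s\Bigr)^2=b(\varphi_n,\eta)^2
\leq b(\varphi_n,\varphi_n)\,b(\eta,\eta)\longrightarrow0 .
$$
As $\eta$ is arbitrary, $\gamma\equiv0$, which is a contradiction.
\end{proof}

To pass from the spectral bound to eigenvalues we need the essential spectrum.
It is well known (see \cite{KK} for a more general result), and we include the
standard argument for completeness.

\begin{lemma}\label{ess}
If $\gamma$ has a compact support, then
$\sigma_{\rm ess}(L)=[k^2,\infty)$.
\end{lemma}

\begin{proof}
Let $\gamma(s)=0$ for $|s|\geq s_0>0$. Enlarging $Q$ by allowing jumps across
the segments $s=\pm s_0$, we obtain an operator
$L_{\rm in}\oplus L_{\rm out}\leq L$. The part $L_{\rm in}$ lives on a rectangle
and has a compact resolvent by the Rellich theorem. Outside the rectangle $w=1$,
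so $L_{\rm out}\geq k^2$ by (\ref{P}). The min-max principle
\cite[Sec.~XIII.1]{RS} gives $\inf\sigma_{\rm ess}(L)\geq k^2$.

Conversely, fix $\xi\in\R$ and a nonzero $\eta\in C_0^\infty\bigl((1,2)\bigr)$.
For $n>s_0$ the smooth function $\Psi_n=\eta(s/n)\,e^{i\xi s}\sin ku$ is
supported where $w=1$ and satisfies both boundary conditions. By the Green
formula it lies in the domain of $L$, and $L\Psi_n=-\Delta\Psi_n$. Consequently
$\|(L-k^2-\xi^2)\Psi_n\|=\mathcal{O}(1/n)\,\|\Psi_n\|$. The interval
$[k^2,\infty)$ is thus contained in the spectrum and, having no isolated points,
in the essential spectrum.
\end{proof}

\begin{corol}\label{corex}
Suppose that $\gamma\not\equiv0$ is compactly supported and that
$\int_\R\gamma\D s\leq0$. Then $L$ has a discrete eigenvalue in
$\bigl(0,\frac{\pi^2}{4d^2}\bigr)$.
\end{corol}

\begin{proof}
By Proposition \ref{Ex} and Lemma \ref{ess}, $\inf\sigma(L)$ is a discrete
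eigenvalue below $k^2$. It is positive, because $q_0(\Phi,\Phi)=0$ with
$\Phi\in Q$ forces $\partial_u\Phi=0$ and hence $\Phi=0$.
\end{proof}

\begin{rem}\label{remex}
Proposition~1 of \cite{DK} assumes $\gamma\leq0$ for $|s|\geq s_0$ and
$\int_{-s_0}^{s_0}\gamma\D s<0$. Proposition~2 of \cite{DK} assumes a compactly
supported $\gamma\not\equiv0$ with zero integral. In both cases the hypotheses
of Proposition \ref{Ex} hold, and the assertions of \cite{DK} about the
existence of eigenvalues are contained in Corollary \ref{corex}. The extension
to integrable $\gamma$ in \cite[Theorem~4.4\,(i)(a)]{KK} is covered too.

The idea of cutting off the first transverse mode comes from \cite{GJ} and is
used in \cite{DK}, \cite{KK} and \cite{BE}. The Cauchy--Schwarz step is the
familiar null sequence argument of criticality theory (cf.\ \cite{PT}). It takes
the place of the second, two-parameter family of trial functions which is built
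in \cite{DK} from $\gamma$ for the zero angle.
\end{rem}

\section{Absence of bound states}

A positive total angle does not exclude a bound state, as was noticed in
\cite{DK}. Indeed, if $\varphi\not\equiv0$ is supported where $\gamma<0$, then
(\ref{b}) gives $b(\varphi,\varphi)<0$ for small $d$. One therefore assumes
$\gamma\geq0$ pointwise. This says exactly that the Jacobian does not increase
with $u$, and that is all we shall use.

\begin{lemma}\label{lem}
Let $\rho:[0,d]\to(0,\infty)$ be nonincreasing, and let $f\in H^1(0,d)$ satisfy
$f(0)=0$. Then
$$
k^2\int_0^d\rho\,|f|^2\D u\leq\int_0^d\rho\,|f'|^2\D u .
$$
\end{lemma}

\begin{proof}
Since $\rho(u)\leq\rho(t)$ for $t\leq u$,
$$
\sqrt{\rho(u)}\,|f(u)|=\Bigl|\int_0^u\sqrt{\rho(u)}\,f'(t)\D t\Bigr|
\leq\int_0^u\sqrt{\rho(t)}\,|f'(t)|\D t=:g(u).
$$
The function $g$ is a primitive of a square integrable function and $g(0)=0$, so
(\ref{P}) applies to it:
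\[
k^2\int_0^d\rho\,|f|^2\D u\leq k^2\int_0^d g^2\D u
\leq\int_0^d(g')^2\D u=\int_0^d\rho\,|f'|^2\D u .\qedhere
\]
\end{proof}

\begin{prop}\label{Neex}
If $\gamma\geq0$ on $\R$, then $\inf\sigma(L)\geq\frac{\pi^2}{4d^2}$.
\end{prop}

\begin{proof}
Let $\Phi\in Q$. Dropping the term with $\partial_s\Phi$ from (\ref{q}), we get
$$
q(\Phi,\Phi)\geq\int_\R\biggl(\int_0^d
w\bigl(|\partial_u\Phi|^2-k^2|\Phi|^2\bigr)\D u\biggr)\D s .
$$
The inner integral is nonnegative for almost every $s$, by Lemma \ref{lem} with
$\rho=w(s,\cdot)$ and $f=\Phi(s,\cdot)$.
\end{proof}

This is Proposition~3 of \cite{DK}. Together with Lemma \ref{ess} it gives the
remaining corollary of that paper.

\begin{corol}
If $\gamma$ is nonnegative and compactly supported, then
$\sigma(L)=\sigma_{\rm ess}(L)=\bigl[\frac{\pi^2}{4d^2},\infty\bigr)$. In
particular, the discrete spectrum of $L$ is empty.
\end{corol}

\begin{rem}\label{remneex}
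The closest earlier proof of Proposition \ref{Neex} is that of
\cite[Theorem~4.3]{BE}. For a strip it runs as follows. One takes a smooth
$\Phi$ vanishing near the Dirichlet side and divides it by the ground state
$\sin ku$. One then expands the form in terms of the quotient, integrates by
parts using the eigenvalue equation, and finds the sign of the remainder from
the monotonicity of the ground state. A density argument extends the result
to $Q$. None of these steps occurs above. Lemma \ref{lem} applies directly to
the cross sections of every $\Phi\in Q$, it does not differentiate the weight,
and it uses nothing about the straight strip except the threshold
inequality (\ref{P}).

We claim no novelty for the statement of Lemma \ref{lem}. Weighted inequalities
of this kind are known in connection with the Hersch--Protter bound for convex
domains, see \cite[Sec.~4]{PZ}, and majorizing a function by a primitive of the
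modulus of its derivative is a standard device for Hardy inequalities. The point
made here is that this device, with the Jacobian placed inside the primitive, is
all that Proposition \ref{Neex} requires.
\end{rem}

\end{document}
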